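# Sum rules and vortex tension in the 'tilting mode' of a vortex array in a dilute Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a cubic equation for the tilting mode and the two scissors modes of a trapped condensate with any number of vortices and any strength of repulsive interaction. Its roots reproduce six exact sum rules of Gross-Pitaevskii theory and are variational upper bounds on the true frequencies. The equation differs from that of rotational hydrodynamics mainly by a tension term. For straight vortices, the uncertainty principle keeps this term from falling much below $\hbar/2m\langle z^2\rangle$, however many there are. With a simple estimate of the coefficients and no fitted parameter, we obtain 212, 157 and 64 Hz for the experiment of Smith *et al.*, who measured 211.8, 156.3 and 57.7 Hz. At the same angular momentum, hydrodynamics puts the last frequency at 28 Hz. We also show, with an explicit error bound, how the hydrodynamic frequencies emerge from the nonlinear Gross-Pitaevskii equation.

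---

Quantized vortices give a Bose-condensed gas modes of oscillation that have no counterpart in a cloud at rest. Experiments have detected the precession of a tilted line [1], Kelvin waves [2] and the Tkachenko waves of a lattice [3]. Vortices also split the scissors mode, by an amount that sum rules relate to the angular momentum [4,5]. Smith, Heathcote, Krueger and Foot [6] observed the 'tilting mode', in which all the lines of an array lean together and precess against the flow.

The available analytic theory of this mode in an array is the rotational hydrodynamics of Sedrakian and Wasserman [7] and of Chevy and Stringari [8]. In the laboratory frame it gives

$$
\nu^3-\Omega_0\nu^2-(\omega_\perp^2+\omega_z^2)\nu-\Delta\Omega_0=0 ,\tag{1}
$$

where $\omega_\perp$ and $\omega_z$ are the trap frequencies, $\Delta=\omega_z^2-\omega_\perp^2$, and $\Omega_0$ is the effective rotation rate. We write the roots as $\omega_u$, $-\omega_l$ and $-\omega_t$ for the upper scissors, lower scissors and tilting modes. A negative root means precession against the flow.

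The measured tilting frequency was about 2.5 times the value inferred from Eq. (1), and the difference was attributed to the small number of vortices [6]. The mode has been treated for one line with logarithmic accuracy [9], and numerically for particular small arrays [10–12]. Line tension is familiar in the continuum theory of extended lattices [13,14], and a variational treatment connects the Thomas-Fermi and lowest-Landau-level regimes for the breathing modes [15]. We know of no formula for the tilting mode of a general trapped array that goes beyond Eq. (1). Here we obtain one by the sum-rule and scaling methods developed for nuclear vibrations [16].

We set $\hbar=m=1$, and denote the oscillator Hamiltonian by $h$, the scattering length by $a$ and the coupling by $g=4\pi Na\ge0$. The normalized wave function $\psi$ has density $n=|\psi|^2$ and is stationary in a frame rotating at $0<\Omega\le\omega_\perp$:

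$$
H\psi=0,\qquad H=h+gn-\Omega L_z-\mu .
$$

We assume that $\ell=\langle L_z\rangle>0$, that $\psi$ is even in $z$, and that it is energetically stable against perturbations odd in $z$. The vortices may be bent, and their arrangement need have no symmetry about the axis. Define

$$
X=\tfrac12\langle x^2+y^2\rangle,\quad Z=\langle z^2\rangle,\quad K_\perp=\tfrac12\langle p_x^2+p_y^2\rangle,\quad K_z=\langle p_z^2\rangle ,
$$

together with $r=Z/X$ and $\Omega_0=\ell/2X$. Our main result is that Eq. (1) should be replaced by

$$
\boxed{\;\nu^3-[\Omega_0-(1-r)\tau]\,\nu^2-\Big[\omega_\perp^2+\omega_z^2+2\Omega_0\tau+\frac{2K_z}{X}\Big]\nu-\Delta[\Omega_0+(1+r)\tau]=0\;}\tag{2}
$$

with

$$
\tau=\frac{K_\perp X-K_zZ-\ell^2/4}{\ell Z}.\tag{3}
$$

A classical rigid rotation has $K_\perp=\Omega_0^2X$ and $K_z=0$, which gives back Eq. (1). We first derive Eq. (2) and establish its relation to the exact spectrum.

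A perturbation $ue^{-i\omega t}+v^*e^{i\omega t}$ is described by $w=(u,v)$. It obeys the Bogoliubov equation $\sigma\mathcal Hw=\omega w$, where $\sigma=\mathrm{diag}(1,-1)$ and

$$
(w,\mathcal Hw)=(u,Hu)+(v,H^*v)+g\int|\psi^*u+\psi v|^2 .\tag{4}
$$

Stability means that $\mathcal H>0$ on odd functions. To a one-body operator $F$ we assign the vector $w_F=(F\psi,-(F^\dagger\psi)^*)$. Direct substitution, using $H\psi=0$, gives

$$
(w_F,\sigma w_G)=\langle[F^\dagger,G]\rangle,\qquad \sigma\mathcal Hw_F=w_{[H,F]+g\,\delta n_F},
$$

where $\delta n_F=\psi^*F\psi-\psi(F^\dagger\psi)^*$.

The interaction drops out of the second relation in two cases. If $F$ is a function of position, both $[n,F]$ and $\delta n_F$ vanish. If $F=\mathbf s\cdot\mathbf p$ with $\nabla\cdot\mathbf s=0$, then $[n,F]=i\mathbf s\cdot\nabla n=-\delta n_F$.

With $x_\pm=(x\pm iy)/\sqrt2$, and likewise for $p_\pm$, consider

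$$
Q=zx_+,\qquad A=-izp_+,\qquad B=-ix_+p_z,\qquad P=-p_+p_z .
$$

The first generates a scissors flow, $A$ shears the vortex lines, and $B$ tips the cloud while leaving the lines vertical. Each of the four operators satisfies $[L_z,F]=F$, and

$$
[h,Q]=A+B,\qquad [h,A]=P+\omega_\perp^2Q,\qquad [h,B]=P+\omega_z^2Q .\tag{5}
$$

The operator $\mathcal L=\sigma\mathcal H+\Omega$, with eigenvalues $\nu=\omega+\Omega$, therefore satisfies $\mathcal Lw_F=w_{[h,F]}$ exactly for $F=Q,A,B$.

Since $\langle x^2+y^2\rangle$ and $\langle z^2\rangle$ are constant in time, the symmetrized averages of $xp_x+yp_y$ and of $zp_z$ vanish. Hence $\langle x_-p_++p_+x_-\rangle=i\ell$. Together with $[x_-,p_+]=i$, this gives

$$
\langle[F^\dagger,G]\rangle=
\begin{pmatrix}0&Z&X&\ell/2\\ Z&0&\ell/2&K_\perp\\ X&\ell/2&0&K_z\end{pmatrix},\tag{6}
$$

with rows $F=Q,A,B$ and columns $G=Q,A,B,P$. The left $3\times3$ block has determinant $\ell XZ>0$. So $w_Q,w_A,w_B$ span a three-dimensional space $\mathcal V$, onto which we can project orthogonally with respect to $\sigma$.

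The projection replaces $P$ by $\alpha Q+\beta A+\gamma B$, where

$$
Z\beta+X\gamma=\ell/2,\qquad Z\alpha+\ell\gamma/2=K_\perp,\qquad X\alpha+\ell\beta/2=K_z .
$$

The solution is $\alpha=\Omega_0\tau+K_z/X$, $\beta=-\tau$ and $\gamma=\Omega_0+r\tau$. Equations (5) then close, and the projected operator $\mathcal L_{\mathcal V}$ has characteristic polynomial

$$
\nu^3-(\beta+\gamma)\nu^2-(\omega_\perp^2+\omega_z^2+2\alpha)\nu-\Delta(\gamma-\beta).
$$

This is Eq. (2).

The space $\mathcal V$ is the one selected by tilting the trap. Tilts are generated by $L=(L_x+iL_y)/\sqrt2=B-A$, and Eq. (5) gives

$$
\mathcal Lw_L=\Delta\,w_Q,\qquad \mathcal L^2w_L=\Delta\,(w_A+w_B).\tag{7}
$$

For $\Delta\ne0$, which we assume unless stated otherwise, these two vectors and $w_L$ span $\mathcal V$.

On odd functions, $\mathcal H^{-1}\sigma$ is compact and self-adjoint in the scalar product (4). We may therefore expand $w_L=\sum_jw_j$ in exact modes with distinct real eigenvalues $\nu_j$. These are the laboratory frequencies present in small oscillations of $\langle L\rangle$. They are also those of the tilt of the cloud, because $d\langle L\rangle/dt=i\Delta\langle Q\rangle$. Each line has a strength $R_j=(w_j,\sigma w_j)$, whose sign is that of $\nu_j-\Omega$. From Eqs. (5)–(7), the moments $M_k=\sum_jR_j\nu_j^k=(w_L,\sigma\mathcal L^kw_L)$ are

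$$
\begin{aligned}
&M_0=-\ell,\qquad M_1=\Delta(X-Z),\qquad M_2=0,\\
&M_3=\Delta^2(X+Z),\qquad M_4=\Delta^2\ell,\\
&M_5=\Delta^2\big[(\omega_\perp^2+\omega_z^2)(X+Z)+2(K_\perp+K_z)\big].
\end{aligned}\tag{8}
$$

The ratio $M_4/M_3$ is the known sum-rule estimate of the scissors splitting [4].

*The three modes of Eq. (2) satisfy all six sum rules (8).* Indeed, $\mathcal L_{\mathcal V}^kw_L=\mathcal L^kw_L$ for $k\le2$, while for $k=3$ the difference is $\sigma$-orthogonal to $\mathcal V$. Every moment up to $M_5$ can be written as $(\mathcal L^iw_L,\sigma\mathcal L^kw_L)$ with $i\le2$ and $k\le3$, so the projection leaves it unchanged. Moreover, if the true spectrum of $w_L$ has just three lines, then $\mathcal V$ is invariant and Eq. (2) is exact.

Whatever the number of lines, the roots are bounds. Since $\mathcal H=\sigma(\mathcal L-\Omega)$, the stationary values of $(w,\sigma w)/(w,\mathcal Hw)$ on $\mathcal V$ are $1/(\nu-\Omega)$, with $\nu$ a root of Eq. (2). The denominator is positive, so all three roots are real. The square block in Eq. (6) has zero trace and positive determinant, and thus has one positive and two negative eigenvalues. The roots can therefore be labelled $-\omega_l\le-\omega_t<\Omega<\omega_u$.

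Let $\nu_1>\nu_2>\cdots$ be the exact lines below $\Omega$, and let $\nu_+$ be the lowest line above it. The min-max principle, applied in the closed span of the $w_j$, which contains $\mathcal V$, gives

$$
-\nu_1\le\omega_t,\qquad -\nu_2\le\omega_l,\qquad \nu_+\le\omega_u .\tag{9}
$$

The new frequency $\tau$ measures the tension of the vortices. For straight, well-separated lines, $K_\perp-\Omega_0^2X$ is essentially the kinetic energy of the flow around the cores. This is about $\Omega_0\ln(b/\xi)$ for spacing $b$ and core size $\xi$. Thus $\tau\approx\ln(b/\xi)/2Z$, which is the Kelvin-wave term of Refs. [13,14] with squared wave number $1/Z$.

A lower bound on $\tau$ needs no such approximation. For every real $s$,

$$
0\le\|(p_+-isx_+)\psi\|^2=K_\perp-s(\ell+1)+s^2X .
$$

It follows that $K_\perp X\ge(\ell+1)^2/4$, and so

$$
\tau\ \ge\ \frac1{2Z}\left[1-\frac{4K_zZ-1}{2\ell}\right].\tag{10}
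$$

The flow around straight vortices contributes nothing to $K_z$. For them $K_zZ$ is of the order of its minimum value $1/4$, apart from a logarithmic surface term, and the bracket is close to one when $\ell\gg1$. Whenever the bracket is non-negative and $\Delta>0$, Descartes' rule shows that Eq. (2) has exactly one positive root. The tilting root then has the handedness observed in Ref. [6].

With $n_v=\Omega_0/\pi$ vortices per unit area, Eq. (10) gives $\tau/\Omega_0\gtrsim1/(2\pi n_vZ)$. Equation (2) can thus reduce to Eq. (1) only if the cloud is *thick* compared with the vortex spacing. A large number of vortices is not enough.

Equation (2) becomes exact in two limits where hydrodynamics need not apply. The first is a nearly spherical trap. At $\Delta=0$ the vector $w_L$ is an exact mode with $\nu=0$. If this eigenvalue is simple, perturbation theory gives $\nu=M_1/M_0+O(\Delta^2)$. The projected problem has the same two moments, so both give

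$$
\omega_t=\Delta(X-Z)/\ell+O(\Delta^2)
$$

for any array and any $g$.

The second is the lowest Landau level, with $g=0$, $\Omega=\omega_\perp$ and the axial motion in its ground state. Here $F=(p_+-i\omega_\perp x_+)(p_z+i\omega_zz)$ and its adjoint both annihilate $\psi$. Then $w_F=0$, so $w_P$ lies in $\mathcal V$ and the projection makes no error. For every vortex configuration the roots are $\omega_u=\omega_l=\omega_z+\omega_\perp$ and $\omega_t=\omega_z-\omega_\perp$.

Near this limit there is also a bound from below. Write $\mu=\omega_\perp+\omega_z/2+\epsilon$. On odd functions $H\ge\omega_z-\epsilon$, so by Eq. (4) every line satisfies

$$
|\nu_j-\Omega|\ge\omega_z-\epsilon .\tag{11}
$$

In an oblate trap the left side of Eq. (1) changes sign between $-\Omega_0$ and $0$, so hydrodynamics requires $\omega_t<\Omega_0<\omega_\perp$. If $\epsilon<\omega_z-2\omega_\perp$, the hydrodynamic tilting root therefore lies in a gap of the exact spectrum. For $\omega_z>2\omega_\perp$ this happens as $\Omega\to\omega_\perp$ at fixed $N$, where $\epsilon\to0$ while the number of vortices diverges [17].

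In the opposite limit of a thick cloud, Eq. (1) can be justified without averaging over vortices. We control the residual stress by an excess energy, in the spirit of the modulated-energy method [18]. Take any finite-energy solution of the time-dependent Gross-Pitaevskii equation with $g>0$, in the laboratory frame. For $F=Q,A,B$ it obeys $d\langle F\rangle/dt=i\langle[h,F]\rangle$, because $\int n\,\mathbf s\cdot\nabla n=0$.

Fix $0<\Omega<\omega_\perp$, and put $\boldsymbol\Pi=\mathbf p-\Omega\hat{\mathbf z}\times\mathbf r$ and $T=\langle\Pi_+p_z\rangle$. Then $\langle P\rangle=\Omega\langle B\rangle-T$. For each root $\nu$ of Eq. (1) with $\Omega_0=\Omega$, Eq. (5) shows that

$$
C=(\nu-\Omega)\big(\nu\langle Q\rangle+\langle A\rangle\big)+(\nu+\Omega)\langle B\rangle
$$

obeys $dC/dt=i\nu C-2i\nu T$ exactly.

Let $V_\Omega$ be the sum of the trapping and centrifugal potentials, with Thomas-Fermi density $n_{\rm TF}$ and chemical potential $\mu_{\rm TF}$. The rotating-frame energy exceeds its Thomas-Fermi minimum by the conserved amount

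$$
\mathcal E=\tfrac12\langle\boldsymbol\Pi^2\rangle+\frac g2\int(n-n_{\rm TF})^2+\int\max(V_\Omega-\mu_{\rm TF},0)\,n .\tag{12}
$$

The Cauchy-Schwarz inequality gives $|T|\le\langle\boldsymbol\Pi^2\rangle/2\sqrt2\le\mathcal E/\sqrt2$. Hence, at any amplitude,

$$
|C(t)-e^{i\nu t}C(0)|\le\sqrt2\,\mathcal E\,|\nu t| .\tag{13}
$$

Now let $g\to\infty$ at fixed trap frequencies and fixed $\Omega$. The Thomas-Fermi energy and the squared radii grow as $g^{2/5}$, and the ground state has $\mathcal E=o(g^{2/5})$. To see this, multiply a smooth approximation to $\sqrt{n_{\rm TF}}$ by the phase factor of a vortex lattice of density $\Omega/\pi$, and cut off the modulus inside cores of small fixed radius. The velocity relative to rigid rotation is periodic, so $\langle\boldsymbol\Pi^2\rangle$ stays bounded. The remaining energy approaches the Thomas-Fermi value to any desired relative accuracy.

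By Eq. (12), the scaled moments of the ground state then tend to those of a rigid rotor, with $\ell=2\Omega X$ and $\omega_z^2Z=(\omega_\perp^2-\Omega^2)X$. Tilting this state by a small angle $\theta$ about the $y$ axis gives $\mathcal E=O(\theta^2X)$ and, to leading order,

$$
C(0)=\frac{\theta}{\sqrt2}\big[\nu(\nu-\Omega)(Z-X)+\Omega\ell\big]
=-\frac{\theta\Delta X(\nu-\Omega)^2(\nu+\Omega)}{\sqrt2\,\nu\,\omega_z^2}.
$$

The last step uses Eq. (1), none of whose roots equals $0$ or $\pm\Omega$. Thus $C(0)\ne0$, and Eq. (13) gives $C(t)/C(0)=e^{i\nu t}+O(\theta t)$ as $g\to\infty$. This establishes all three hydrodynamic frequencies in that limit.

To compare Eq. (2) with experiment we need the equilibrium moments, and here we make an approximation. The virial identities read

$$
\omega_\perp^2X-K_\perp=\omega_z^2Z-K_z=\frac g2\int n^2 .
$$

We replace $K_\perp$ and $K_z$ by the smallest values allowed by the uncertainty principle, and evaluate the integral for a parabolic profile. This gives $\tau=1/2Z$ and $K_z=1/4Z$, with

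$$
\omega_\perp^2X-\frac{(\ell+1)^2}{4X}=\omega_z^2Z-\frac1{4Z}=\frac{15Na}{7^{5/2}X\sqrt Z}.\tag{14}
$$

The experiment [6] had $N=75\,000$, $\omega_\perp=2\pi\times61$ Hz and $\omega_z^2=8\omega_\perp^2$. For $a=5.3$ nm this means $Na/a_\perp=288$, where $a_\perp$ is the radial oscillator length. We take $\ell=8.5\pm1.0$, which was deduced from the imaged vortex positions and is independent of the frequency measurements. In radial oscillator units Eq. (14) gives $X=7.93$ and $Z=0.682$, so $\Omega_0=0.536$ and $\tau=0.733$. Tension is thus larger than the rotation rate, and Eq. (2) becomes

$$
\nu^3+0.134\,\nu^2-9.878\,\nu-9.325=0 .
$$

Its roots correspond to $212\pm2$, $157\pm2$ and $64\pm3$ Hz, where the errors reflect only the uncertainty in $\ell$. The measured values are $211.8\pm2.0$, $156.3\pm2.0$ and $57.7\pm1.3$ Hz. For the same $N$ and $\ell$, Thomas-Fermi hydrodynamics gives 212, 150 and 28 Hz.

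The sum of the roots of Eq. (2) fixes the ratio used in Ref. [6] to display the discrepancy:

$$
\frac{\omega_u-\omega_l}{2\omega_t}=\frac12+\frac{\Omega_0-(1-r)\tau}{2\omega_t}.\tag{15}
$$

Hydrodynamics makes this ratio larger than one in an oblate trap. We find 0.44, against the measured $0.48\pm0.03$. For a single vortex we find 0.11, against 0.09 from the simulation reported in the same paper.

Table I extends the comparison to other published results. Equations (2) and (14) agree with each entry to within about 20%, whereas Eq. (1) is too low by factors between 2 and 12.

The status of these numbers differs from that of Eqs. (8)–(11) and (13), which are exact within Gross-Pitaevskii theory. Equation (14) underestimates the kinetic energy of thin vortices, which lowers $\omega_t$. With exact moments, on the other hand, the root lies at or above the lowest true line. The tabulated values are therefore estimates and not bounds, and the remaining 10% difference from experiment is within their accuracy. We have not treated damping or finite temperature.

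In conclusion, Eq. (2) describes the tilting and scissors modes from a single vortex to a large lattice, and from the Thomas-Fermi regime to the lowest Landau level. It accounts for the high tilting frequency of Ref. [6] as an effect of vortex tension in a cloud that is thin compared with the vortex spacing. This can be tested by varying the axial confinement at fixed $\Omega_0$. The departure from hydrodynamics should then be governed by $\hbar/m\langle z^2\rangle$, even for arrays with very many vortices.

---

**Table I.** Laboratory-frame tilting frequency in units of $\omega_\perp$. The column for Eq. (1) uses Thomas-Fermi radii at the same $N$ and $\ell$. The entries from Ref. [10] are its line (3) at couplings 100 and 1000. Those from Ref. [12] are its rotating-frame frequencies 1.532 and 1.658 for the common branch, less $\Omega=0.45$ and $0.495$.

| System | $\omega_z^2/\omega_\perp^2$ | $Na/a_\perp$ | $\ell$ | Eq. (1) | Eqs. (2), (14) | Published |
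|---|---|---|---|---|---|---|
| One vortex, numerical [10] | 7 | 2.81 | 1 | 0.36 | 1.60 | 1.59 |
| One vortex, numerical [10] | 7 | 28.1 | 1 | 0.16 | 1.16 | 1.20 |
| One vortex, numerical [12] | 8 | 79.6 | 0.97 | 0.10 | 0.95 | 1.08 |
| Two vortices, numerical [12] | 8 | 79.6 | 1.8 | 0.19 | 1.04 | 1.16 |
| One vortex, numerical [6] | 8 | 288 | 1 | 0.06 | 0.61 | 0.76 |
| Array, experiment [6] | 8 | 288 | 8.5 | 0.45 | 1.04 | 0.95 ± 0.02 |

---

[1] P. C. Haljan, B. P. Anderson, I. Coddington and E. A. Cornell, Phys. Rev. Lett. **86**, 2922 (2001).

[2] V. Bretin *et al.*, Phys. Rev. Lett. **90**, 100403 (2003).

[3] I. Coddington, P. Engels, V. Schweikhard and E. A. Cornell, Phys. Rev. Lett. **91**, 100402 (2003).

[4] F. Zambelli and S. Stringari, Phys. Rev. Lett. **81**, 1754 (1998); S. Stringari, *ibid.* **86**, 4725 (2001).

[5] E. Hodby *et al.*, Phys. Rev. Lett. **91**, 090403 (2003).

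[6] N. L. Smith, W. H. Heathcote, J. M. Krueger and C. J. Foot, Phys. Rev. Lett. **93**, 080406 (2004); cond-mat/0406475.

[7] A. Sedrakian and I. Wasserman, Phys. Rev. A **63**, 063605 (2001).

[8] F. Chevy and S. Stringari, Phys. Rev. A **68**, 053601 (2003).

[9] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000).

[10] H. M. Nilsen, D. McPeake and J. F. McCann, J. Phys. B **36**, 1703 (2003); cond-mat/0212290.

[11] T. P. Simula and K. Machida, Phys. Rev. A **82**, 063627 (2010).

[12] T. Simula, Phys. Rev. A **87**, 023630 (2013); arXiv:1303.0947.

[13] E. S. Raja Gopal, Ann. Phys. (N.Y.) **29**, 350 (1964).

[14] S. A. Gifford and G. Baym, Phys. Rev. A **70**, 033602 (2004); A. L. Fetter, *ibid.* **69**, 043617 (2004).

[15] G. Watanabe, Phys. Rev. A **73**, 013616 (2006).

[16] O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. **51**, 267 (1979).

[17] T.-L. Ho, Phys. Rev. Lett. **87**, 060403 (2001).

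[18] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).
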